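\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\G}{{\cal G}}
\newcommand{\ord}{{\cal O}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}
\title{Non-resonant effects at third order in the $t\bar t$ resonance region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non-resonant part of the $e^+e^-\to W^+W^-b\bar b$ cross section near the
top-antitop threshold is known through NNLO, one order below the resonant QCD
part. We compute analytically the most singular N$^3$LO terms that carry one
explicit power of the top width. For the total cross section these are of order
$\rho^{-2}$ and $\rho^{-3/2}$, where $\rho=1-M_W/m_t$. The first is due to the
dependence of the top decay rate on the distance to the antitop, and we extend it
to all orders in $\alpha_s/\rho$. For an invariant-mass cut $\Lambda$ and
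arbitrary $\rho$ we obtain the N$^3$LO term of order $m_t^2/\Lambda^2$ and sum
the leading Coulomb series in closed form. The new term includes a cut-dependent
increase of the resonant cross section by 1--2\%. Less singular terms are not
computed.
\end{abstract}

\section{Introduction}

An energy scan across the $t\bar t$ threshold at a future $e^+e^-$ collider can
fix the top mass to better than 100~MeV, and it also measures the top
width~\cite{MM}. This requires a prediction of the line shape at the level of a
few percent. In nonrelativistic QCD (NRQCD), where the top velocity is counted as
$v\sim\alpha_s$ and Coulomb exchange is summed to all orders, the resonant cross
section is now known at N$^3$LO~\cite{N3LO,BK}.

What is observed, however, is the final state $W^+W^-b\bar b$, which can be
reached without a nearly on-shell $t\bar t$ pair. Unstable-particle effective
theory describes such non-resonant production by local
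operators~\cite{BCSZ,HR}. With $\Gamma_t/m_t\sim\alpha_{\rm EW}\sim v^2$ it
starts at NLO. The NLO term was computed in~\cite{BJR} and confirmed
in~\cite{PP} through an expansion in $\rho=1-M_W/m_t$. For moderate
invariant-mass cuts, phase space matching gave the NNLO term and a part of the
third-order one~\cite{HRR}. This was the situation reviewed in~\cite{talk}.
Since then the NNLO correction has been obtained near the
endpoint~\cite{JR}, at leading order in $\rho$~\cite{RF}, and finally in
full~\cite{BMRR}. At N$^3$LO the non-resonant part is still
missing~\cite{BMRR,Kiyo}. We know of no result for its QCD corrections in the
total cross section.

In this paper we take the first steps at this order. Sec.~\ref{sec:total} gives
all N$^3$LO terms of the total cross section that have one explicit power of
$\Gamma_t$ and a higher power of $1/\rho$ than the first,
Eqs.~(\ref{eq:w2}) and (\ref{eq:wW}). Sec.~\ref{sec:all} extends the leading
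term to every order. Sec.~\ref{sec:psm} treats invariant-mass cuts at arbitrary
$\rho$, with the results (\ref{eq:cut2}) and (\ref{eq:cutall}). As in the works
just cited, the relevant contributions are selected by the expansion by
regions~\cite{BS}, the $W$ bosons are stable and the bottom quark is massless.
This is not the complete N$^3$LO correction. It lacks the less singular terms in
both limits, as well as the contributions of order $\alpha_{\rm EW}^4$.

\section{Non-resonant N$^3$LO contributions to the total cross section}
\label{sec:total}

Let $m$ be the top pole mass, $\Gamma_t$ the physical width,
$E=\sqrt s-2m$, $a=C_F\alpha_s$ and $\lambda=am$. We write the cross section,
in units of $4\pi\alpha^2/3s$, as
\begin{equation}
R=\frac{3N_c}{2}\left\{K\,\Im\G+\frac{\Gamma_t}{m}
\left[K\,\Re w+\frac{w_W}{s_w^4}\right]\right\}+\dots
\label{eq:R}
\end{equation}
Here
$K=Q_e^2Q_t^2+2Q_eQ_tv_ev_t/(1-x_Z)+(v_e^2+a_e^2)v_t^2/(1-x_Z)^2$, with
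$x_Z=M_Z^2/4m^2$, collects the photon and $Z$ couplings~\cite{PP}. The function
\begin{equation}
\G=-\frac km-a\left[\ln\frac{2k}{\mu}-\frac12+\gamma_E
+\psi\Big(1-\frac{\lambda}{2k}\Big)\right],\qquad k=\sqrt{-m(E+i\Gamma_t)}\,,
\label{eq:G}
\end{equation}
is $4\pi/m^2$ times the $\overline{\rm MS}$ Coulomb Green function at the
origin. The dots stand for higher explicit powers of $\Gamma_t$ and for the
remaining resonant corrections, among them the dispersive parts of the $bW$
loops. The term $w_W$ comes from $W$-pair production.

We expand $w=\sum_n w^{(n)}$, where $w^{(n)}$ is of order $v^n$ and contributes
at N$^{n+1}$LO. Its terms without $\G$ are the coefficients of the four-electron
operators. Those linear in $\G$ are absorptive parts of the $t\bar t$ production
coefficient. Only their sum is independent of the subtraction scheme, so we
compute both. Being short-distance quantities, they can be found at first order
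in $\Gamma_t$ and at real $E<0$ away from the bound-state poles, where $k$ and
$\G$ are real. The process is then $e^+e^-\to\bar t\,bW^+X$ with a stable
spectator antitop, plus its charge conjugate.

\subsection{Momentum regions}

For small $\rho$ the $W$ boson is nonrelativistic, and the decay releases the
energy $\omega=\rho m$. If the pair has relative momentum $p$, the massless
particles in the final state share the energy $\omega+E-p^2/m$. The decay
subdiagram therefore varies with $p$ on two scales:
\begin{itemize}
\item[I.] $p\sim\kappa\equiv\sqrt{m\omega}$, where the kinetic energy competes
with $\omega$. This is the region of~\cite{PP}.
\item[II.] $p\sim\omega$, where $p$ competes with the momenta of the massless
particles. This region was found in one NNLO diagram in~\cite{RF}.
\end{itemize}
We take $mv\ll\omega$ and expand the $t\bar t$ wave function in $\lambda/p$ and
$k/p$. No other QCD correction is enhanced by a power of $1/\rho$. Indeed, a
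factor of $\alpha_s$ over a velocity needs two slow coloured particles, and
after the decay only the spectator is slow. Up to logarithms, the contributions
to $w$ then scale as
\begin{equation}
\mbox{I:}\quad \frac{1}{\rho^{1/2}}\Big(\frac{v}{\rho^{1/2}}\Big)^{i}
\alpha_s^{\,l}\,\rho^{\,j/2}\,,\qquad\qquad
\mbox{II:}\quad \frac1\rho\Big(\frac v\rho\Big)^{i}\alpha_s^{\,l}\,\rho^{\,j}\,,
\qquad n=i+l\,.
\label{eq:count}
\end{equation}
The prefactor is $m\int d^3p/p^4\sim m/p$. The index $i$ counts Coulomb rungs
and powers of $k$, and $l$ counts the other powers of $\alpha_s$. The index $j$
counts power corrections, which are $\omega/\kappa\sim\kappa/m\sim\rho^{1/2}$ in
region I and $p/m\sim p^2/(m\omega)\sim\rho$ in region II.

In region II a gluon must attach to the decay subdiagram, which is otherwise a
polynomial in $p$ and gives a scaleless integral. Hence $l\ge1$ there. At $n=2$
only two terms are more singular than $1/\rho$. They are $(i,l,j)=(1,1,0)$ in
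region II, of order $\rho^{-2}$, and $(2,0,0)$ in region I, of order
$\rho^{-3/2}$. Note that region II dominates, although it does not contribute at
NLO at all.

Amplitudes without a nonrelativistic top or $W$ propagator are suppressed by at
least one power of $\rho$. This leaves $S$-wave $W^+W^-$ production by neutrino
exchange, followed by $W^{-*}\to\bar tb$. It is suppressed in region II, where
the $W$ propagator is of order $1/\omega$ and that of the pair is $m/p^2$. In
region I it does not interfere with $t\bar t$ production at $l=j=0$. The reason
is that the $W$ pair is produced with total spin two (see the production
operator in~\cite{BFSSZ}) and the top pair with spin one, while Coulomb rungs
change only the radial wave function. The square of this amplitude, which has no
Coulomb rungs, is $w_W$.

\subsection{Top decay in the field of the spectator}

Without gluons the decay rate is proportional to the density of bottom states,
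$n_0(\varepsilon)=\varepsilon^2/2\pi^2$, at $\varepsilon=\omega+E-p^2/m$. This
gives the momentum-dependent width~\cite{JKT,PP}
\begin{equation}
\Gamma_t\,[1+\Theta(y)]\,,\qquad \Theta(y)=(1-y)^2\,\theta(1-y)-1\,,\qquad
y=\frac{p^2+k^2}{\kappa^2}\,,
\end{equation}
which is all that is needed in region I.

In region II the heavy particles do not move during the time $1/\omega$ of the
decay, so the rate is a function of their distance $r$. In Coulomb gauge a static
spectator couples only to the instantaneous gluon. The $b\bar t$ system is a
colour singlet, so the bottom quark sees the potential $V=-a/r$. Gluons that do
not reach the spectator give the usual correction to $\Gamma_t$. We therefore
need the local density of states of a Weyl fermion of energy $\omega$, to first
order in $V$. The free propagator is
\begin{equation}
G_b(\mathbf x)=-\Big[\omega\mp\boldsymbol\sigma\!\cdot\!\hat{\mathbf x}
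\Big(\omega+\frac ix\Big)\Big]\frac{e^{i\omega x}}{4\pi x}\,,\qquad
G_b(\mathbf x)G_b(-\mathbf x)=\Big(\frac1{x^2}-\frac{2i\omega}{x}\Big)
\frac{e^{2i\omega x}}{(4\pi x)^2}\,,
\end{equation}
where the sign depends on the chirality. The product is proportional to the unit
matrix, so the spin structure of the decay is unchanged. With $z=2\omega x$,
\begin{equation}
\delta n(r)=-\frac1\pi\,\Im{\rm tr}\!\int\! d^3x\,G_b(\mathbf x)
V(|\mathbf r-\mathbf x|)G_b(-\mathbf x)
=\frac{a}{8\pi^3}\int\! d^3x\,\frac{\sin z-z\cos z}{x^4\,|\mathbf r-\mathbf x|}\,.
\end{equation}
This is the electrostatic potential of a spherical distribution of
Ruderman--Kittel form, whose charge inside the radius $x$ is
$8\pi\omega(1-\sin z/z)$. By Gauss' law,
$\delta n=(a\omega/\pi^2)\int_r^\infty dx\,x^{-2}(1-\sin z/z)$. The relative
change of the width is thus
\begin{equation}
U(r)=\frac{\delta n(r)}{n_0(\omega)}=\frac{2a}{\omega r}-4aF(2\omega r)\,,\qquad
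F(z)=\int_z^\infty\! dt\,\frac{\sin t}{t^3}\,.
\label{eq:U}
\end{equation}
At small $z$ one has $F=1/z-\pi/4+\ord(z)$, and at large $z$ one has
$F=\cos z/z^3+\ord(z^{-4})$.

Let $m\,u(r)/4\pi r$ be the Coulomb Green function with one argument at the
origin, and let $m\,\phi(p)/p^2$ be its Fourier transform. All terms selected by
(\ref{eq:count}) are contained in the expectation value of $\Theta+U$ in this
state, multiplied by $4\pi/m$:
\begin{equation}
w=w_1+w_2\,,\qquad
w_1=\frac{2m}{\pi}\int_0^\infty\!\frac{dp}{p^2}\,\phi^2\,\Theta(y)\,,\qquad
w_2=m\int_0^\infty\! dr\,u^2\,U(r)\,.
\label{eq:master}
\end{equation}
The $-1$ in $\Theta$ removes the constant width, which is already in $\Im\G$.
Both integrals converge without a regulator.

\subsection{Expansion of the matrix elements}

The radial function obeys $u''=(k^2-\lambda/r)u$ and is the Whittaker function
$u=\Gamma(1-\nu)W_{\nu,1/2}(2kr)$, with $\nu=\lambda/2k$. In terms of
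(\ref{eq:G}) its short-distance expansion is
\begin{equation}
u=1+\lambda rX+\frac{r^2}{2}\Big[k^2-\lambda^2\Big(X+\frac32\Big)\Big]
+\ord(r^3\ln r)\,,\qquad X=\frac{\G}{a}-\ln\mu r-\gamma_E+\frac12\,.
\label{eq:u}
\end{equation}
Define $S[f]=\int_0^\infty dr\,f\sin pr$, so that $\phi=pS[u]$. The rule
$pS[r^s]=\Gamma(1+s)\cos(\pi s/2)\,p^{-s}$ and its derivative in $s$ give, at
large $p$,
\begin{align}
\phi&=1+\frac{\pi\lambda}{2p}+\frac1{p^2}\Big[\lambda^2\Big(\frac\G a
+\ln\frac p\mu+\frac12\Big)-k^2\Big]+\ord(p^{-3})\,,
\label{eq:phi}\\
\phi^2&=1+\frac{\pi\lambda}{p}+\frac{C+2\lambda^2\ln(p/\mu)}{p^2}
+\ord(p^{-3}\ln p)\,,\qquad
C=\lambda^2\Big(\frac{2\G}{a}+1+\frac{\pi^2}4\Big)-2k^2\,.
\label{eq:phi2}
\end{align}

We split $w_1$ at a fixed momentum $Q$ with $mv\ll Q\ll\kappa$. With
$P^2=\kappa^2-k^2$, and by analytic continuation in $s$,
\begin{equation}
\int_Q^\infty\!\frac{dp\;\Theta}{p^{2+s}}=J(s)-\int_0^Q\!\frac{dp\,(y^2-2y)}{p^{2+s}}\,,
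\qquad J(s)=\frac{8P^{3-s}}{\kappa^4(s+1)(s-1)(3-s)}\,.
\label{eq:J}
\end{equation}
The last integral contains only $\kappa^{-2}$ and $\kappa^{-4}$, as does the part
$p<Q$ of $w_1$. The remainder of (\ref{eq:phi2}) contributes at order
$\kappa^{-2}$ and then at $\ord(\kappa^{-4}\ln^2\kappa)$. The odd powers of
$\kappa$ thus come from $J(0)=-8P^3/3\kappa^4$, $J(2)=8P/3\kappa^4$ and
$-J'(2)=J(2)(\ln P+\frac13)$:
\begin{equation}
w_1\big|_{\kappa^{-1},\,\kappa^{-3}}=-\frac{16m}{3\pi\kappa}
+\frac{16m}{3\pi\kappa^3}\Big[\frac32k^2+C
+2\lambda^2\Big(\ln\frac\kappa\mu+\frac13\Big)\Big]\,.
\label{eq:odd}
\end{equation}

At $s=1$ the poles in (\ref{eq:J}) cancel and leave $-2\kappa^{-2}\ln(\kappa/Q)$.
Hence
\begin{equation}
w_1\big|_{\kappa^{-2}}=-\frac{4m}{\pi\kappa^2}\lim_{Q\to\infty}
\Big[\int_0^Q\!dp\,\frac{p^2+k^2}{p^2}\,\phi^2-Q+\pi\lambda\ln\frac\kappa Q\Big]\,.
\end{equation}
By the radial equation, the integrand equals $\phi+\lambda S[u]S[u/r]$. Let
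$I_\delta=\int_\delta^\infty dr\,u^2/r$. For $Q\to\infty$ and $\delta\to0$,
\begin{align}
\int_0^Q\!dp\,(\phi-1)=\int_0^\infty\!dr\,u'\,\frac{\sin Qr}{r}
&\;\to\;\frac{\pi\lambda}2\Big[\frac\G a+\ln\frac Q\mu-\frac12\Big]\,,\\
\int_0^Q\!dp\,S[u]\,S[u/r]&\;\to\;\frac\pi2\big[I_\delta+\ln Q\delta+\gamma_E\big]\,.
\end{align}
The first line follows from (\ref{eq:u}). The second holds for $u=e^{-kr}$, where
both sides equal $\frac\pi2\ln(Q/2k)$. It then holds in general, by Parseval's
identity applied to the convergent difference. We find
\begin{equation}
w_1\big|_{\kappa^{-2}}=-\frac{2a}{\rho}\Big[\frac\G a+I_\delta
+\ln\frac{\kappa^2\delta}{\mu}+\gamma_E-\frac12\Big]\,.
\label{eq:even}
\end{equation}

For the second matrix element we write
$w_2=(2a/\rho)I_\delta-4\lambda\int_\delta^\infty dr\,u^2F(2\omega r)$ and insert
$u^2=1+2\lambda rX+\dots$ The omitted part is $\ord(r^2\ln^2r)$ at small $r$ and
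$\ord(r\ln r)$ at large $r$. Since $F=\ord(z^{-3})$ at large $z$, it contributes
$\ord(\omega^{-3}\ln^3\omega)$. The moments of $F$ follow from one integration by
parts:
\begin{gather}
M(s)=\int_0^\infty\!dz\,z^{s-1}F(z)=-\frac{\Gamma(s-2)}{s}\sin\frac{\pi s}2\,,
\label{eq:M}\\
M(1+\eta)=\frac1\eta-\gamma_E+\ord(\eta)\,,\qquad
M(2+\eta)=\frac\pi4\Big[1-\Big(\gamma_E+\frac12\Big)\eta\Big]+\ord(\eta^2)\,.
\end{gather}
The first expansion means that $\int_z^\infty F\to-\ln z-\gamma_E$ as $z\to0$.
Therefore
\begin{equation}
w_2=\frac{2a}\rho\big[I_\delta+\ln2\omega\delta+\gamma_E\big]
-\frac{\pi a^2}{2\rho^2}\Big[\frac\G a+\ln\frac{2\omega}\mu+1\Big]+\dots
\label{eq:wII}
\end{equation}
The terms dropped in $w_1$ and $w_2$ are of order $v^3$ on dimensional grounds.

Finally, $w_W$ is given by Eq.~(2.15) of~\cite{PP}, in which we keep the energy
in the phase space and in the $W$ propagator. With $\xi^2=1+E/\omega$,
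\begin{equation}
\frac{3\pi\rho^{1/2}}{2}\,w_W=\int_0^\xi\!dq\,
\frac{q^2(\xi^2-q^2)^2}{(1+\xi^2-q^2)^2}
=\frac{\xi^3}3+\frac{5\xi}2-\frac{5+4\xi^2}{2\sqrt{1+\xi^2}}\,{\rm arsinh}\,\xi\,.
\label{eq:WW}
\end{equation}

\subsection{Results}

The long-distance integral $I_\delta$ cancels between (\ref{eq:even}) and
(\ref{eq:wII}), to all orders in $\alpha_s/v$. This is the familiar compensation
between the reduced phase space of a bound particle and the Coulomb enhancement
of its decay~\cite{Ueberall,MY}. The leading terms at NLO and NNLO are
\begin{equation}
w^{(0)}=-\frac{16}{3\pi\rho^{1/2}}\,,\qquad
w^{(1)}=-\frac2\rho\Big[\G+a\Big(\ln\frac m{2\mu}-\frac12\Big)\Big]\,.
\label{eq:w01}
\end{equation}
At N$^3$LO, Eqs.~(\ref{eq:odd}) and (\ref{eq:wII}) give our main result,
\begin{equation}
\boxed{\begin{aligned}
w^{(2)}={}&-\frac{\pi}{2\rho^2}\Big[a\,\G+a^2\Big(1+\ln\frac{2\rho m}{\mu}\Big)\Big]\\
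&+\frac{16}{3\pi\rho^{3/2}}\Big[\frac{E}{2m}+2a\,\G
+a^2\Big(\frac{\pi^2}4+\frac53+\ln\frac{\rho m^2}{\mu^2}\Big)\Big]
+\ord(\rho^{-1})\,,
\end{aligned}}
\label{eq:w2}
\end{equation}
where the remainder may contain logarithms of $\rho$. Expanding (\ref{eq:WW})
gives the N$^3$LO term from $W$-pair production,
\begin{equation}
w_W^{(2)}=\frac{2}{3\pi\rho^{3/2}}\,\frac Em
\Big[\frac58-\frac{7\sqrt2}{16}\ln(1+\sqrt2)\Big]+\ord(\rho^{-1})\,.
\label{eq:wW}
\end{equation}
Each bracket in (\ref{eq:w2}) is independent of $\mu$, because $d\G/d\ln\mu=a$.
The result can thus be used in (\ref{eq:R}) without any scheme conversion.

The starting formula (\ref{eq:master}) can be tested against four published
results.
\begin{enumerate}
\item The term $w^{(0)}$, together with (\ref{eq:WW}) at $E=0$, reproduces the NLO
result in Eq.~(2.16) of~\cite{PP}.
\item At short distance $U(0)=\pi a$. This is the difference between the
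$\ord(\alpha_s)$ corrections to the $\bar tb$ current correlator and to top
decay, Eqs.~(4.7) and (4.4) of~\cite{PP}.
\item The coefficient of $\G$ in $w^{(1)}$ corresponds to
$C^{\rm int}/C^{\rm Born}=-\Gamma_t/\rho m$. This is the limit $M_W\to m$ of the
absorptive production coefficient in Eq.~(23) of~\cite{HRR}.
\item Ref.~\cite{RF} gives the unsubtracted non-resonant NNLO term in
$d=4-2\epsilon$ dimensions. In that convention the resonant part is
$-(2/\rho)(1+c\,\epsilon)(\G+a/4\epsilon)$. The on-shell width, Eq.~(2)
of~\cite{RF}, contributes $\frac43-2\ln2\rho$ to $c$. Its slope and the trace of
the lepton tensor each give a factor $1-\epsilon$, so that
$c=-\frac23-2\ln2\rho$. Subtracting this resonant part from $w^{(1)}$ leaves
\[
\frac a\rho\Big[\frac1{2\epsilon}+\frac23-\ln\frac\rho2+\ln\frac{\mu^2}{m^2}\Big]\,,
\]
which is Eq.~(5) of~\cite{RF}, including the constant.
\end{enumerate}
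The last check involves both operators in (\ref{eq:master}) and probes $U$ at
$r\sim1/\omega$.

For $m=\mu=172$~GeV and $M_W=80.4$~GeV one has $w^{(0)}=-2.3$ and
\[
w^{(2)}=(-5.9+15.3)\,a^2+(-5.5+8.7)\,a\,\G+2.2\,E/m\,,
\]
where the two entries come from the two lines of (\ref{eq:w2}). With
$\alpha_s=0.142$ the $a^2$ terms amount to about 15\% of $|w^{(0)}|$. The two
orders in $\rho$ are comparable and have opposite signs. At the physical value
$\rho\simeq0.53$ these numbers therefore indicate only the size of the
correction. The coefficients in (\ref{eq:w2}) are exact, and a complete N$^3$LO
calculation has to reproduce them. They do not remove the finite-width scale
dependence of the N$^3$LO resonant QCD result~\cite{BK,Kiyo}, which is of order
$\rho^0$.

\section{Non-resonant effects beyond N$^3$LO}
\label{sec:all}

By (\ref{eq:count}), the most singular part of $w^{(n)}$ for any $n\ge2$ is the
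term $l=1$, $j=0$ of region II. It scales as $\rho^{-n}$ and equals the
$\omega^{-n}$ term of $-4\lambda\int dr\,u^2F(2\omega r)$. Since $u$ is smooth for
$r>0$ and $F$ oscillates, repeated integration by parts shows that the expansion
in $1/\omega$ is determined by the series of $u^2$ at $r=0$. This series is
integrated term by term with (\ref{eq:M}), which is analytic for $\Re s>1$.

The coefficients of the series are polynomials in $\lambda$, $\lambda X$ and
$k^2$. We give in closed form the part without explicit powers of $k^2$, keeping
the full energy dependence of $\G$. It solves $ru''+\lambda u=0$. Comparison with
(\ref{eq:u}) shows that it is the series of
\begin{equation}
2\sqrt x\,K_1(2\sqrt x)=1+x(\ln x+2\gamma_E-1)+\dots\,,\qquad x=-\lambda r\,,
\end{equation}
with $\ln x$ replaced by $1-2\gamma_E-X$. The square of this function has the
standard Mellin transform
\begin{equation}
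N(s)=\frac{\Gamma(s)\,\Gamma(s+1)^2\,\Gamma(s+2)}{\Gamma(2s+2)}\,.
\end{equation}
The $r^{n-1}$ term of $u^2$ is therefore the residue of $x^{-s}N(s)$ at
$\eta\equiv s+n-1=0$, where $x^{-s}=(-\lambda r)^{n-1}e^{-\eta\ln x}$. The
integration over $r$ supplies the factor $(2\omega)^{\eta-n}M(1-s)$. Using
$\Gamma(s+2)\Gamma(-1-s)=\pi/\sin\pi s$, we obtain
\begin{equation}
w^{(n)}_{\rm lead}=-2\pi\Big(\!-\frac{a}{2\rho}\Big)^{n}
\mathop{\rm Res}_{s=1-n}
\frac{e^{(s+n-1)Z}\;\Gamma(s)\,\Gamma(1+s)^2}{(1-s)\,\Gamma(2+2s)\,\sin(\pi s/2)}\,,
\qquad Z=\frac\G a+\ln\frac{2\rho m}\mu+\gamma_E-\frac12\,.
\label{eq:all}
\end{equation}
The pole is double for even $n$ and triple for odd $n$. By the reflection formula
the residues decrease like $4^n/n!$, up to powers of $n$ and $\ln n$. The sum of
these terms thus converges for every value of $a/\rho$.

For $n=2$ Eq.~(\ref{eq:all}) returns the first line of (\ref{eq:w2}). For $n=3$ we
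add the explicit term $k^2r^2$ of $u^2$, using $M(3)=\frac13$, and find the
leading N$^4$LO correction
\begin{equation}
w^{(3)}=-\frac{a^3}{6\rho^3}\Big[\Big(\frac\G a+\ln\frac{2\rho m}\mu+\frac13\Big)^2
-\frac{\pi^2}{12}-\frac{59}{36}\Big]+\frac{aE}{6\rho^3m}+\ord(\rho^{-2})\,.
\end{equation}
The same expression follows directly from (\ref{eq:u}) and (\ref{eq:M}). Its
$\G^2$ term is the insertion of an absorptive contact potential.

\section{Phase space matching}
\label{sec:psm}

We now keep $\rho$ arbitrary and require both reconstructed top masses to lie
within $\Delta M_t$ of $m$. We set $\Lambda^2=2m\Delta M_t-\Delta M_t^2$ and assume
$mv\ll\Lambda\ll m$, counting the bottom energy as of order $m$. As
in~\cite{JR,BMRR}, radiated gluons are included in the off-shell cluster. The cut
then acts on the mass recoiling against the on-shell spectator. If the spectator
has momentum $p$, the square of this mass is $m^2+2(mE-p^2)+\dots$, so the
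rejected events are those with $p^2>p_c^2=\Lambda^2/2+mE$.

The total cross section does not depend on $\Lambda$. The negative powers of
$\Lambda$ are therefore fixed by the rejected events, which NRQCD describes. This
is the idea of phase space matching~\cite{HRR}. The square bracket in
(\ref{eq:R}) becomes $Kw_\Lambda$, with
\begin{equation}
w_\Lambda=-\frac{2m}\pi\int_{p_c}^\infty\frac{dp}{p^2}\,{\cal P}(p)\,,
\label{eq:wL}
\end{equation}
where ${\cal P}=|\phi|^2$ at lowest order. The integral also converges above
threshold, so we can keep $\G$ complex. The expansion (\ref{eq:phi2}) then holds
for $|\phi|^2$ with $C\to\Re C$.

The contributions now scale as $(m/\Lambda)(mv/\Lambda)^i\alpha_s^l(\Lambda/m)^j$.
At N$^3$LO the term $m^3/\Lambda^3$ has $(i,l,j)=(2,0,0)$, and the term
$m^2/\Lambda^2$ can come from $(1,1,0)$ or $(2,0,1)$. The last of these is linear
in the vector $\mathbf p$ and vanishes on angular integration. We thus need only
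the $1/p$ tail of the $\ord(\alpha_s)$ correction to the momentum distribution, at
leading power.

The structure of that correction is known~\cite{MY,PS}. In Coulomb gauge,
transverse gluons decouple from the slow quarks at leading power. Corrections to
the decay itself are absorbed in $\Gamma_t$, and three contributions remain.

The first is the hard correction to the production current, which multiplies
${\cal P}$ by $1-4a/\pi$.

The second is the one-loop Coulomb potential. It multiplies $-4\pi a/q^2$ by
$1+\frac{\alpha_s}{4\pi}[a_1+\beta_0\ln(\mu_r^2/q^2)]$, where
$\alpha_s=\alpha_s(\mu_r)$, $a_1=\frac{31}3-\frac{10}9n_f$ and
$\beta_0=11-\frac23n_f$. The $1/p$ term of $\phi$ is the first Born approximation,
and
\begin{equation}
\int\!\frac{d^3q}{(2\pi)^3}\,\frac1{(q^2)^{1+\eta}(\mathbf p-\mathbf q)^2}
=\frac{1+\ord(\eta^2)}{8\,p^{1+2\eta}}\,.
\end{equation}
The correction to this term is therefore the same factor with $q$ replaced by $p$.

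The third is the rescattering of the bottom quark on the spectator. The bottom
quark is now fast compared with the momentum transfer. If it leaves the point
$\mathbf r$ in the direction $\mathbf n$, the amplitude acquires the eikonal phase
\begin{equation}
-\int_0^T\!dt\,V(|\mathbf r+\mathbf nt|)\;\to\;
a\ln\frac{2T}{r+\mathbf n\cdot\mathbf r}\qquad (T\to\infty)\,.
\end{equation}
The wave function is spherically symmetric and the cut involves only
$|\mathbf p|$. At first order we may therefore average the phase over $\mathbf n$.
Up to a constant phase, which drops out of ${\cal P}$, the result is
$\delta u=-ia\,u\ln r$. We use $pS[r\ln r]=-\pi/2p$. The real terms of
(\ref{eq:u}) give an imaginary $\delta\phi$, which does not change ${\cal P}$ at
order $1/p$. The term $m\G r$ gives
\begin{equation}
\delta\phi=\frac{i\pi\lambda\,\G}{2p}\,,\qquad
\delta{\cal P}=-\frac{\pi\lambda}p\,\Im\G\,.
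\label{eq:resc}
\end{equation}
As a check, take a free pair of momentum $p_0$, for which $u=e^{ip_0r}$. The
relative correction is then $-\pi ap_0/p$ for all $p>p_0$. Near $p=p_0$ this
agrees with the term linear in the velocity $\beta$ in the known screening factor
$(1-\beta)^2$ of the off-shell Coulomb correction~\cite{CK}.

Adding the three contributions, the $1/p$ term of the distribution is
\begin{equation}
{\cal P}\big|_{1/p}=\frac{\pi\lambda}p\Big[1-\frac{4a}\pi-\Im\G
+\frac{\alpha_s}{4\pi}\Big(a_1+\beta_0\ln\frac{\mu_r^2}{p^2}\Big)\Big]\,.
\label{eq:P1}
\end{equation}

The leading terms, $l=j=0$, can also be summed. As in Sec.~\ref{sec:all} we drop
the explicit powers of $k^2$. Let $S=S[u]$, and let $S_c$ be the cosine transform
of $u$. The equation $ru''+\lambda u=0$ becomes
\begin{equation}
\frac d{dp}(p^2S-p)=\lambda S_c\,,\qquad \frac d{dp}(p^2S_c)=-\lambda S\,.
\end{equation}
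With $t=\lambda/p$ and $\phi=1+t\,h(t)$ this pair reduces to $h''+h=-1/t$. The
solution that agrees with (\ref{eq:phi}) at small $t$ is
\begin{equation}
h(t)=\Big(\frac\pi2+{\rm Si}\,t\Big)\cos t
+\Big(\frac\G a+\ln\frac\lambda\mu+\gamma_E-\frac12-{\rm Ci}\,t\Big)\sin t\,.
\label{eq:h}
\end{equation}

\subsection{Results}

We insert (\ref{eq:phi2}) and (\ref{eq:P1}) in (\ref{eq:wL}) and expand $p_c$ in
$E$. Through NNLO this gives the terms known from~\cite{BJR,HRR,JR},
\begin{equation}
w_\Lambda^{(0)}+w_\Lambda^{(1)}=-\frac{2\sqrt2}\pi\,\frac m\Lambda
\Big(1-\frac{4a}\pi\Big)-2a\,\frac{m^2}{\Lambda^2}+\dots
\end{equation}
At N$^3$LO, for any $M_W/m$, we obtain
\begin{equation}
\boxed{\begin{aligned}
w_\Lambda^{(2)}={}&-\frac{4\sqrt2}{3\pi}\,\frac{m^3}{\Lambda^3}
\Big[\frac E{2m}+2a\,\Re\G
+a^2\Big(\frac{\pi^2}4+\frac53+\ln\frac{\Lambda^2}{2\mu^2}\Big)\Big]\\
&+2a\,\frac{m^2}{\Lambda^2}\Big[\Im\G+\frac{4a}\pi
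-\frac{\alpha_s}{4\pi}\Big(a_1-\beta_0+\beta_0\ln\frac{2\mu_r^2}{\Lambda^2}\Big)\Big]
+\ord\Big(\frac m\Lambda\Big)\,.
\end{aligned}}
\label{eq:cut2}
\end{equation}
The logarithm of $\mu_r$ cancels the scale dependence of the NNLO term
$-2am^2/\Lambda^2$.

The first line and the hard factor $4a/\pi$ are of the kind already included in
the partial third-order calculation of~\cite{HRR}, and we claim no novelty for
them. What is new is the complete coefficient of $m^2/\Lambda^2$, and in
particular its $\Im\G$ term. That term is a real, cut-dependent correction to the
production coefficient, whereas the cut enters Eq.~(17) of~\cite{HRR} only through
imaginary terms. It multiplies the resonant cross section by
\begin{equation}
1+\frac{2C_F\alpha_s\,m\Gamma_t}{\Lambda^2}\,.
\end{equation}
The outgoing bottom quark attracts the spectator and slows it down, so that fewer
events fail the cut. For $m=172$~GeV, $\Gamma_t=1.5$~GeV and $\alpha_s=0.142$, the
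increase is 2.0\% at $\Delta M_t=15$~GeV and 0.9\% at $\Delta M_t=35$~GeV. This is
comparable to the 2\% experimental uncertainty assumed in~\cite{talk}. For such
cuts $\Lambda/m$ is 0.4--0.6, so the uncomputed $\ord(m/\Lambda)$ terms may change
these values appreciably.

Finally, (\ref{eq:h}) sums the most singular terms at every order in $\alpha_s$,
apart from those with explicit powers of $E$:
\begin{equation}
w_{\Lambda,\rm lead}=-\frac2{\pi a}\int_0^{\sqrt2\,am/\Lambda}\!dt\;
\big|1+t\,h(t)\big|^2\,.
\label{eq:cutall}
\end{equation}
The Coulomb series of phase space matching, computed through $\ord(\alpha_s^2)$
in~\cite{HRR}, is the expansion of this integral. The integrand is built from
$\ln t$ and entire functions of $t$, so the expansion converges for every value of
$\alpha_sm/\Lambda$.

\end{document}
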